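\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\nle}{\nleqslant}
\newcommand{\leT}{\le_{\mathrm T}}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\s}{\sigma}
\newcommand{\w}{\omega}
\newcommand{\cc}{\mathbf c}
\newcommand{\zero}{\mathbf 0}
\newcommand{\Deg}[1]{\mathcal D(\le #1)}

\title{Extensions of semilattice embeddings below the halting problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterise the pairs $P\subseteq Q$ of finite upper semilattices for which every embedding of~$P$ into the Turing degrees below~$\zero'$ extends to an embedding of~$Q$. Consequently the extension of embeddings problem for the $\Delta^0_2$ degrees, in the language with join, is decidable. This solves a problem of Downey, Greenberg, Lewis and Montalb\'an.
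\end{abstract}

\maketitle

\section{Introduction}

In~\cite{JSl}, Jockusch and Slaman determined when embeddings of a finite upper semilattice into the Turing degrees can always be extended to a given larger one. For the degrees below~$\zero'$, Lerman and Shore~\cite{LS} solved the corresponding problem for partial orderings. Joins below~$\zero'$ are harder to control. Every nonzero $\Delta^0_2$ degree is joined to~$\zero'$ by an incomplete degree~\cite{PR}, but Cooper~\cite{Co} and Slaman and Steel~\cite{SSt} showed that this fails for some other c.e.\ degrees in place of~$\zero'$.

Downey, Greenberg, Lewis and Montalb\'an~\cite{DGLM} took up the extension problem for upper semilattices below~$\zero'$, and below c.e.\ degrees in general. They found necessary conditions and sufficient conditions, and left open whether the problem is decidable. On the negative side they constructed c.e.\ degrees $\zero<\mathbf a<\mathbf b<\cc$ such that every $\mathbf x\le\cc$ with $\mathbf b\le\mathbf a\vee\mathbf x$ lies above~$\mathbf b$. On the positive side they proved the \emph{no-least-join theorem}: if $\cc$ is c.e., $\mathbf a,\mathbf b<\cc$, $\mathbf a\nle\mathbf b$ and $\mathbf b\ne\zero$, then some $\mathbf x\le\cc$ with $\mathbf b\le\mathbf a\vee\mathbf x$ does not lie above~$\mathbf b$. Cintioli~\cite{Ci} recently showed that this~$\mathbf x$ can be chosen outside any given nontrivial cone. Here we solve the general problem.

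Throughout, a \emph{usl} is a finite upper semilattice with least and greatest elements $0\ne1$. Inclusions and embeddings preserve $\vee$, $0$ and~$1$; in particular an embedding into $\Deg{\cc}$ sends~$1$ to~$\cc$. If $P\subseteq Q$ are usls and $y\in Q$, then $\pi(y)$ is the greatest element of~$P$ below~$y$.

\begin{definition}\label{def:ac}
Let $P\subseteq Q$ be usls.
\begin{enumerate}
\item $Q$ is an \emph{end extension} of~$P$ if no element of $Q\setminus P$ lies below an element of $P\setminus\{1\}$.
\item An element $y\in Q$ satisfies the \emph{anti-cupping condition} if for every $b\in P$ with $b\nle y$ there is some $t\in P$ such that $\pi(y)\le t$, $b\nle t$, and
\[ b\le y\vee a\ \Longrightarrow\ b\le t\vee a\qquad\text{for all $a\le b$ in $P$.} \]
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:main}
Let $P\subseteq Q$ be usls.
\begin{enumerate}
\item Every embedding of~$P$ into $\Deg{\zero'}$ extends to~$Q$ if and only if $Q$ is an end extension of~$P$ and every $y\in Q$ with $\pi(y)\ne0$ satisfies the anti-cupping condition.
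\item Every embedding of~$P$ into every $\Deg{\cc}$, with $\cc$ c.e., extends to~$Q$ if and only if $Q$ is an end extension of~$P$ and every $y\in Q$ satisfies the anti-cupping condition.
\end{enumerate}
\end{theorem}

\begin{corollary}
The extension of embeddings problem for $(\Deg{\zero'},\le,\vee,\zero,\zero')$ is decidable.
\end{corollary}

The name and the idea of the anti-cupping condition, as a necessary condition for extension, come from~\cite{DGLM}. Our main contribution is sufficiency, though we prove both directions for the formulation above.

The proof has four parts. In Section~\ref{sec:approx} we attach a finite invariant to any embedding with a c.e.\ top. In Section~\ref{sec:extend} we build the extensions which this invariant permits. In Section~\ref{sec:block} we construct, for each value of the invariant, an embedding which admits no further end extensions. The results are assembled in Section~\ref{sec:proof}.

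\subsection{Chain systems}

Every usl is a lattice; the symbol~$\wedge$ always denotes the meet of~$P$. Let $M(P)$ be the set of $m\in P$ which have exactly one upper cover, denoted~$m^+$. If $m$ is maximal among the elements not above some~$p$, then $m\in M(P)$, with $m^+=m\vee p$.

For $P\subseteq Q$ and $y\in Q$ let
\[ F_y=\{\pi(q): q\ge y\}=\{p\in P:\pi(y\vee p)=p\}. \]
This set contains~$1$, and its least element is $\pi(y)$. For $b\in P$, its least element above~$b$ is $\pi(y\vee b)$.

\begin{definition}
A \emph{chain system}~$\tau$ for~$P$ assigns to each $m\in M(P)$ a chain $\tau_m\subseteq P\setminus\{1\}$ with least element~$m$. For $p\nle m$ we let $\tau_m(p)$ be the greatest element of~$\tau_m$ which is not above~$p$.

An element $y\in Q$ is \emph{$\tau$-accessible} if for every $p\in F_y\setminus\{\pi(y)\}$ there is some $m\in M(P)$ such that $p\nle m$ and $p\wedge\tau_m(p)\in F_y$.
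\end{definition}

\begin{lemma}\label{lem:algebra}
The following are equivalent for an upward closed set $U\subseteq Q$.
\begin{enumerate}
\item Every $y\in U$ satisfies the anti-cupping condition.
\item Every $y\in U$ is $\tau$-accessible for every chain system~$\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume (1). Fix $\tau$, $y\in U$ and $p\in F_y\setminus\{\pi(y)\}$. Let $r$ be maximal among the elements of~$F_y$ strictly below~$p$, and let $x=y\vee r$. Then $x\in U$ and $\pi(x)=r$, so $p\nle x$. Let $t\ge r$ be given by the anti-cupping condition for $x$ and~$p$, and let $m\ge t$ be maximal among the elements not above~$p$. Then $\tau_m(p)=m$. Put $a=p\wedge m$, so $r\le a$. Since $t\vee a\le m$, the choice of~$t$ gives $p\nle x\vee a$. Thus $\pi(x\vee a)$ is an element of~$F_y$ with $a\le\pi(x\vee a)<p$. The maximality of~$r$ shows that $a=r\in F_y$.

Assume (2). Let $y\in U$ and $b\in P$ with $b\nle y$, and put $p=\pi(y\vee b)$. Choose~$\tau$ so that whenever $p\nle m$, the element $\tau_m(p)$ is maximal among the elements of~$P$ not above~$p$. By accessibility there is such a maximal element~$t$ with $p\wedge t\in F_y$. Then $\pi(y)\le t$. Since $p$ is the least element of~$F_y$ above~$b$, we have $b\nle t$. Suppose that $a\le b$ and $b\nle t\vee a$. By maximality $a\le t$. Hence $\pi(y\vee a)\le p\wedge t$, and so $b\nle y\vee a$.
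\end{proof}

Chain systems also allow us to treat several end extensions at once.

\begin{theorem}\label{thm:several}
Let $Q_1,\dots,Q_k$ be end extensions of~$P$. The following are equivalent.
\begin{enumerate}
\item Every embedding of~$P$ into $\Deg{\zero'}$ extends to at least one~$Q_i$.
\item For every chain system~$\tau$ there is some~$i$ such that every $y\in Q_i$ with $\pi(y)\ne0$ is $\tau$-accessible.
\end{enumerate}
The same holds if in \textup{(1)} we consider all c.e.\ degrees in place of~$\zero'$, and in \textup{(2)} we drop the restriction $\pi(y)\ne0$.
\end{theorem}

Condition (2) is decidable. To decide the whole $\forall\exists$ theory of $\Deg{\zero'}$ with join one would need to allow arbitrary extensions $Q_1,\dots,Q_k$ here. We do not settle that question.

\subsection{Notation and results used}

We write $\preceq$ for the initial segment relation on strings and infinite sequences. A computation with a finite oracle diverges if it asks about a position where the oracle is undefined. Besides basic computability theory, we use three published results.

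\begin{itemize}
\item \emph{Cone avoidance} \cite{JSo}. If none of $A_1,\dots,A_k$ is computable from~$D$, then every nonempty $\Pi^0_1(D)$ subclass of Cantor space has a member which computes none of them.
\item \emph{Pseudo-jump inversion} \cite{JSh}. For every~$e$ there is a set~$D$ such that $D\oplus W_e^D\equiv_{\mathrm T}\emptyset'$.
\item \emph{Initial segments} \cite[Chapter~XII, Section~5]{Le}. For every finite lattice~$L$ and every nonzero c.e.\ degree~$\cc$ there is some $\mathbf a\le\cc$ such that $\Deg{\mathbf a}\cong L$.
\end{itemize}

\subsection{The plan}

The sets representing the new elements of~$Q$ will be lists of records, from which the required join reductions can be read. To show that the set representing~$y$ does not compute too much, we run our own construction on a false approximation to the oracle, and copy the part of its output which belongs below~$y$. The copied records then have to be reconciled with the true oracle. This is possible if the approximation goes wrong in well-separated steps, each step ending at an element of~$F_y$. The chain system says which steps are available.

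\section{False approximations}\label{sec:approx}

In this section and the next we fix a c.e.\ degree~$\cc$ and an embedding $f\colon P\to\Deg{\cc}$.

Choose a set $S_p\in f(p)$ for each $p\in P$. Let $\Sigma=2^P$, and define $A\in\Sigma^\w$ by $A(n)=(S_p(n))_{p\in P}$. For a finite or infinite sequence~$\s$ over~$\Sigma$, let $\s_p$ be obtained by keeping only the coordinates $r\le p$ in each entry. It is a sequence over a finite alphabet~$\Sigma_p$. Thus $A_p$ has degree $f(p)$, and $A=A_1$ has degree~$\cc$. For a string~$\s$ let
\[ d_p(\s)=\min\{n<|\s|:\s_p(n)\ne A_p(n)\}, \]
where $\min\emptyset=\infty$. If $r\le p$ then $d_r(\s)\ge d_p(\s)$.

Since $\cc$ is c.e., the modulus lemma gives a computable approximation $\langle A[s]\rangle$ to~$A$ and a nondecreasing function $h\leT A$ such that $A[s](n)=A(n)$ for all $s\ge h(n)$. Let
\[ T=\{A[s]\rest k: k\le s\}. \]
This set is c.e.\ and contains every finite initial segment of~$A$. Moreover,
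\begin{equation}\label{eq:short}
\text{if $\s\in T$ and $d_1(\s)<\infty$, then $|\s|<h(d_1(\s))$.}
\end{equation}

\subsection{Scales}

\begin{definition}
A \emph{scale} is a computable map $(\s,n)\mapsto u^\s(n)$ from $\Sigma^{<\w}\times\w$ to $\w\cup\{\infty\}$ such that:
\begin{itemize}
\item $u^\s$ is nondecreasing, and if $u^\s(n)$ is finite then $n<u^\s(n)\le|\s|$;
\item if $u^\s(n)=\ell<\infty$, then $u^\rho(n)=\ell$ for all $\rho\succeq\s\rest\ell$;
\item for each~$n$ there is some $\s\prec A$ for which $u^\s(n)$ is finite. We denote this value by $u^A(n)$.
\end{itemize}
We also let $u^\s(\infty)=\infty$.
\end{definition}

Scales are closed under pointwise maxima and under composition.

\begin{lemma}\label{lem:certify}
Let $R(\s,n)$ be a c.e.\ relation which is preserved by extending~$\s$. Suppose that for every~$n$ there is some $\s\prec A$ with $R(\s,n)$. Then there is a scale~$u$ such that $R(\s\rest u^\s(n),n)$ holds whenever $u^\s(n)$ is finite.
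\end{lemma}

We say that such a scale \emph{certifies}~$R$.

\begin{proof}
Let $u^\s(n)$ be the least $\ell\in(n,|\s|]$ such that for every $i\le n$, some pair $(\s',i)$ with $\s'\preceq\s\rest\ell$ is enumerated into~$R$ within~$\ell$ steps.
\end{proof}

For example, fix reductions of $A_{r\vee r'}$ to $A_r\oplus A_{r'}$ for all $r,r'\in P$. Let $w$ certify that each of these reductions, with oracle $\s_r\oplus\s_{r'}$ and input~$n$, outputs $\s_{r\vee r'}(n)$. A wrong output requires a wrong oracle, so
\begin{equation}\label{eq:join}
\min\{d_r(\s),d_{r'}(\s)\}<w^\s(d_{r\vee r'}(\s))
\end{equation}
whenever the right hand side is finite.

\subsection{The chain system of an embedding}

\begin{lemma}\label{lem:chains}
There are a chain system~$\tau$ and a scale~$u$ with the following property. Let $m\in M(P)$, $p\nle m$ and $t=\tau_m(p)$. For every scale~$v$ there is some $\s\in T$ such that, with $n=d_p(\s)$:
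\begin{enumerate}
\item $v^\s(n)$ is finite and $d_t(\s)\ge v^\s(n)$;
\item $d_r(\s)<u^\s(n)<\infty$ for all $r\in P$ with $r\nle t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $m\in M(P)$. We write $d_r$ for $d_r(\s)$. For a scale~$v$ let
\[ W_v=\{\s\in T: d_m=\infty\text{ and }v^\s(d_{m^+})<\infty\}. \]
If $W_v$ were empty then $A_m$ would compute $A_{m^+}$: given~$n$, find $\s\in T$ with $\s_m\prec A_m$ and $v^\s(n)<\infty$, and output $\s_{m^+}(n)$. So each $W_v$ is nonempty. Since $W_v\cap W_{v'}=W_{\max(v,v')}$, there is an ultrafilter on~$T$ containing all of these sets. We say that \emph{most}~$\s$ have a property if the set of such~$\s$ belongs to the ultrafilter.

If $p\nle m$ then $p\vee m\ge m^+$, so by \eqref{eq:join},
\begin{equation}\label{eq:bottom}
d_p<w^\s(d_{m^+})\qquad\text{for most }\s.
\end{equation}
In particular, for every scale~$v$, the value $v^\s(d_p)$ is finite for most~$\s$. For $p\nle m$ let
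\[ I(p)=\{r\in P:\text{for every scale $v$, }d_r\ge v^\s(d_p)\text{ for most }\s\}. \]
This set is downward closed, contains~$m$, and omits~$p$. It is also closed under joins. Indeed, if $d_{r\vee r'}<v^\s(d_p)$ for most~$\s$, then by \eqref{eq:join} one of $d_r$, $d_{r'}$ is smaller than $w^\s(v^\s(d_p))$ for most~$\s$. Let $t(p)$ be the greatest element of $I(p)$. By \eqref{eq:bottom}, $t(m^+)=m$.

Let $p,p'\nle m$. If $p\notin I(p')$ then $I(p')\subseteq I(p)$. To see this, fix a scale~$v_0$ such that $d_p<v_0^\s(d_{p'})$ for most~$\s$. Given $r\in I(p')$ and a scale~$v$, for most~$\s$ we have
\[ d_r\ge v^\s(v_0^\s(d_{p'}))\ge v^\s(d_p). \]
We cannot have both $p\in I(p')$ and $p'\in I(p)$, as this would give both $d_p>d_{p'}$ and $d_{p'}>d_p$ for most~$\s$. It follows that $\tau_m=\{t(p):p\nle m\}$ is a chain with least element~$m$, and that $\tau_m(p)=t(p)$.

For each $r\nle t(p)$ choose a scale witnessing that $r\notin I(p)$. Let $u$ be the maximum of these finitely many scales, as $m$, $p$ and~$r$ vary. Given $m$, $p$ and~$v$, most~$\s$ satisfy (1) and~(2).
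\end{proof}

We fix such $\tau$ and~$u$ until the end of Section~\ref{sec:extend}. They were chosen without reference to any extension of~$P$.

\subsection{Nesting}

A \emph{path} is a sequence $p_0>p_1>\dots>p_\nu$ in~$P$ such that for each $i\ge1$ there is some $m\in M(P)$ with $p_{i-1}\nle m$ and $p_i=p_{i-1}\wedge\tau_m(p_{i-1})$. If $y$ is $\tau$-accessible, then there is a path from $1$ to $\pi(y)$ within~$F_y$.

\begin{definition}\label{def:follow}
A string~$\s$ \emph{follows} the path $p_0>\dots>p_\nu$ if, writing $n_i=d_{p_{i-1}}(\s)$ for $1\le i\le\nu$, we have:
\begin{enumerate}
\item $n_1<\dots<n_\nu<\infty$ and $d_{p_\nu}(\s)=\infty$;
\item $d_r(\s)<u^\s(n_i)<\infty$ whenever $1\le i\le\nu$, $r\le p_0$ and $r\nle p_i$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:nest}
For every path $p_0>\dots>p_\nu$, every scale~$v$ and every $L<\w$, there is some $\s\in T$ which extends $A\rest L$, follows the path, and satisfies $v^\s(n_i)<\infty$ for $1\le i\le\nu$.
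\end{lemma}

\begin{proof}
We use induction on~$\nu$. For $\nu=0$ take $\s=A\rest L$. Let $\nu>0$, and write $p_1=p_0\wedge t$ with $t=\tau_m(p_0)$. We may assume that $v\ge u$.

Let $R(\rho,n)$ say that $\rho\succeq A\rest L$, that $v^\rho(n)$ is finite, and that there is some $\s\in T$ such that:
\begin{itemize}
\item $|\s|\le|\rho|$ and $\s\succeq\rho\rest\max\{L,v^\rho(n)\}$;
\item when the numbers $d_r(\s)$ are measured against~$\rho$ in place of~$A$, the string~$\s$ follows $p_1>\dots>p_\nu$, and $v^\s(n_i)$ is finite for $2\le i\le\nu$.
\end{itemize}
This relation is c.e.\ and is preserved by extending~$\rho$. By induction, for each~$n$ it holds of all sufficiently long $\rho\prec A$. Let $v_1$ certify~$R$. Apply Lemma~\ref{lem:chains} to $m$, $p_0$ and~$v_1$, obtaining a string~$\rho$. Let $n=d_{p_0}(\rho)$, and let $\s$ witness $R(\rho\rest v_1^\rho(n),n)$.

The strings $\s$ and~$\rho$ agree below $v^\rho(n)\ge u^\rho(n)>n$. Hence $n_1=n$, the value $v^\s(n_1)$ is finite, and
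\begin{equation}\label{eq:first}
d_r(\s)<u^\s(n_1)\qquad\text{for all }r\nle t.
\end{equation}
Also, $\rho_t$ agrees with $A_t$ below $v_1^\rho(n)\ge|\s|$. So for $r\le p_1$ it makes no difference whether $d_r(\s)$ is measured against $\rho$ or against~$A$. Therefore $\s$ follows $p_1>\dots>p_\nu$, every $v^\s(n_i)$ is finite, and $n_2>n_1$ if $\nu>1$. Finally, if $r\le p_0$ and $r\nle p_1$ then $r\nle t$, so \eqref{eq:first} supplies the remaining instances of Definition~\ref{def:follow}(2).
\end{proof}

\section{Extending an embedding}\label{sec:extend}

Let $Q$ be an end extension of~$P$. Call $y\in Q$ \emph{low} if $f(\pi(y))'\le\cc$. Of course this can happen only if $\cc=\zero'$. In this section we prove:

\begin{proposition}\label{prop:extend}
If every element of~$Q$ is either low or $\tau$-accessible, then $f$ extends to an embedding of~$Q$ into $\Deg{\cc}$.
\end{proposition}

We build many candidate extensions and show that one of them succeeds. This device comes from the no-least-join theorem \cite[Section~6]{DGLM}, where two candidates are built so that one is always safe to use. Let $N=Q\setminus P$, which we may assume is nonempty.

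\subsection{Records and tables}

A \emph{record} is a triple $e=(n,\alpha,\xi)$, where $n<\w$, $\alpha\in\Sigma^{<\w}$, and $\xi=(\xi_q)_{q\in Q}$ with $\xi_q\in\{0,1\}$ for $q\in N$ and $\xi_q\in\Sigma_q$ for $q\in P$. We say that it is a record \emph{about}~$n$. We identify records with the elements of a computable set of numbers, effectively and so that $e>n$ and $e>|\alpha|$.

A \emph{table} is a family $g=(g_q)_{q\in N}$ of binary sequences of a common length~$|g|$, with $1\le|g|\le\w$, which take the value~$1$ only at records. A record~$e$ is \emph{listed} in~$g$ if $g_q(e)=1$ for some $q\in N$. If $B$ is a sequence over~$\Sigma$ of length at least~$|g|$, we let
\[
Z_q(g,B)=\begin{cases} g_q&\text{if }q\in N,\\ B_q\rest|g|&\text{if }q\in P,\end{cases}
\qquad\qquad X_q(g,B)=\bigoplus_{r\le q}Z_r(g,B).
\]

\begin{definition}
The \emph{support} of a listed record $e=(n,\alpha,\xi)$, with respect to $g$ and~$B$, is the join in~$Q$ of the set
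\begin{equation}\label{eq:support}
\{q\in N:g_q(e)=1\}\cup\{p\in P:\alpha_p\preceq B_p\}.
\end{equation}
The record is \emph{full} if this set is all of~$Q$. The table~$g$ is \emph{$B$-sound} if every listed record $(n,\alpha,\xi)$ satisfies $\xi_r=Z_r(g,B)(n)$ for all~$r$ below its support.
\end{definition}

We omit~$B$ when $B=A$. Soundness depends only on $B\rest|g|$. It is preserved by taking initial segments, by taking unions of increasing sequences, and by padding with zeros.

\begin{lemma}\label{lem:joins}
Let $G\leT A$ be an infinite sound table which lists a full record about every~$n$. Then $q\mapsto\deg_{\mathrm T}X_q(G)$ is a join-preserving map from $Q$ to $\Deg{\cc}$ which extends~$f$.
\end{lemma}

\begin{proof}
The map is order-preserving. It agrees with~$f$ on $P\setminus\{1\}$ because $Q$ is an end extension, and at~$1$ because $G\leT A$. It remains to compute $X_{q\vee q'}(G)$ from $X_q(G)\oplus X_{q'}(G)$ when $q\in N$. Given~$n$, search for a record $(n,\alpha,\xi)$ for which the set \eqref{eq:support} contains both $q$ and~$q'$. A full record will do, so the search halts. The record found is listed, since $q\in N$. By soundness $\xi_r=Z_r(G)(n)$ for all $r\le q\vee q'$.
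\end{proof}

A \emph{threat} is a triple $(x,y,\Gamma)$, where $x\nle y$ are in~$Q$ and $\Gamma$ is a Turing functional. It \emph{holds} in an infinite table~$G$ if $\Gamma(X_y(G))=Z_x(G)$. If no threat holds in~$G$, then the map of Lemma~\ref{lem:joins} is an embedding. A finite table~$g$ \emph{refutes} the threat if for some $n<|g|$, the computation $\Gamma(X_y(g))(n)$ halts within $|g|$ steps with a value other than $Z_x(g)(n)$. In that case the threat holds in no extension of~$g$.

An \emph{$\ell$-extension} of a finite table~$g$ is a table extending~$g$ in which every listed record $e=(n,\alpha,\xi)$ with $e\ge|g|$ satisfies $\alpha\succeq A\rest\ell$.

\subsection{Low elements}

The next lemma adapts the compactness argument of Kumabe--Slaman forcing (see~\cite{SSl}). Barnes~\cite{Ba} used that forcing for the extension problem in the arithmetic and hyperarithmetic degrees.

\begin{lemma}\label{lem:low}
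Given a threat $(x,y,\Gamma)$ with $y$ low, a finite sound table~$g$ and a number~$\ell$, we can find, computably in~$A$, a finite sound $\ell$-extension $g^*$ of~$g$ and some $\ell^*\ge\ell$ such that the threat holds in no infinite sound $\ell^*$-extension of~$g^*$.
\end{lemma}

\begin{proof}
Let $D=A_{\pi(y)}$, so $D'\leT A$. Call a record \emph{new} if it is at least~$|g|$. The \emph{$y$-support} of a listed record is the join of those members of \eqref{eq:support} which lie below~$y$. For $\ell'\ge\ell$ let $E(\ell')$ be the set of finite $\ell'$-extensions $g'$ of~$g$ such that:
\begin{itemize}
\item for all $q\in N$ with $q\nle y$, the string $g'_q$ is zero from position $|g|$ onwards;
\item every new listed record $(n,\alpha,\xi)$ satisfies $\xi_r=Z_r(g')(n)$ for all~$r$ below its $y$-support.
\end{itemize}
This set, and the map $g'\mapsto X_y(g')$, are $D$-computable uniformly in $g$ and $A\rest\ell'$. We note two facts.
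\begin{enumerate}
\item[(a)] If $G$ is an infinite sound $\ell'$-extension of~$g$ and $k\ge|g|$, then $X_y(G\rest k)=X_y(g')$ for some $g'\in E(\ell')$. To obtain~$g'$, erase the new records from $G_q\rest k$ for all $q\nle y$.
\item[(b)] If $g'\in E(\ell')$, and no new record listed in~$g'$ has $\alpha_r\prec A_r$ for any $r\in P$ with $r\nle y$, then $g'$ is sound. For in this case the support of each new record is its $y$-support.
\end{enumerate}

A \emph{splitting} in $E(\ell')$ is a pair of its members $g',g''$ such that $\Gamma(X_y(g'))$ and $\Gamma(X_y(g''))$ halt with different values on some input. We claim that one of the following holds:
\begin{enumerate}
\item there is a splitting in $E(\ell)$ consisting of sound tables;
\item for some $\ell'\ge\ell$ there is no splitting in $E(\ell')$.
\end{enumerate}
Suppose that (1) fails. Consider tuples $(Y_r)$, indexed by the elements $r\nle y$ of~$P$, with $Y_r\in\Sigma_r^\w$. Let $\mathcal C$ be the class of those tuples such that for every splitting in $E(\ell)$, one of its two tables lists a new record with $\alpha_r\prec Y_r$ for some~$r$. This is a $\Pi^0_1(D)$ class, and by~(b) it contains $(A_r)$. None of these~$A_r$ is computable from~$D$. By cone avoidance, $\mathcal C$ has a member with $Y_r\ne A_r$ for all~$r$. Choose $\ell'\ge\ell$ so that $Y_r\rest\ell'\ne A_r\rest\ell'$ for all~$r$. No new record listed in a member of $E(\ell')$ has $\alpha_r\prec Y_r$. As $E(\ell')\subseteq E(\ell)$, this proves~(2).

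Since $D'\leT A$, we can use~$A$ to find a witness for (1) or for~(2). In case~(1), pad both tables with zeros to a sufficiently large common length. They then have the same~$Z_x$, because $x\nle y$. So one of them refutes the threat; we take it as~$g^*$, and let $\ell^*=\ell$.

In case~(2) let $\ell^*=\ell'$. Let $\varphi(n)$ be the value of any convergent computation $\Gamma(X_y(g'))(n)$ with $g'\in E(\ell')$. This is a partial $D$-computable function, for which we have an index. By~(a), if the threat holds in an infinite sound $\ell'$-extension $G$ of~$g$, then $Z_x(G)=\varphi$. If $x\in P$ this is impossible, and we let $g^*=g$. If $x\in N$, let
\[ e=\bigl(0,\ A\rest\max\{\ell',|g|\},\ (Z_q(g)(0))_{q\in Q}\bigr). \]
This record is new, and listing it preserves soundness. Extend~$g$ past~$e$ by zeros, except that we let $g^*_x(e)=1$ if $\varphi(e)$ halts with value~$0$. Then $Z_x(G)\ne\varphi$ for every extension $G$ of~$g^*$.
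\end{proof}

\subsection{The construction}

Let $J=2|P||Q|+1$. With oracle~$A$ we build infinite tables $G^j$ for $j<J$.

A \emph{requirement} consists of a $\tau$-accessible element $y\in Q$, a set $K\subseteq\{0,\dots,J-1\}$ of size $2|P|+1$, and for each $j\in K$ a threat $(x_j,y,\Gamma_j)$. List the requirements effectively as $R_0,R_1,\dots$. Also list effectively all pairs consisting of an index $j<J$ and a threat whose element~$y$ is low. This second list may be empty.

At the beginning of stage~$s$ we have sound tables $g_s^j$ of a common finite length $k_s>s$, the number $\ell_s=u^A(k_s)$, and the finite set of requirements which have acted. We call this data the \emph{position}. We start with zero tables of length~$1$.

A \emph{move} at stage~$s$ is either a pass, or a triple $(a,j,g)$ such that $a\le s$, the requirement $R_a$ has not acted, $j$ is one of its indices, and $g$ is a finite sound $\ell_s$-extension of $g_s^j$ which refutes the threat that $R_a$ assigns to~$j$. A move is \emph{completed} to a new position as follows.
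\begin{enumerate}
\item If the move is $(a,j,g)$, replace table~$j$ by~$g$, and declare that $R_a$ has acted.
\item Take the $s$th pair on the second list. Apply Lemma~\ref{lem:low} to its threat, the current table with its index, and~$\ell_s$. Replace that table by~$g^*$, and note the number~$\ell^*$. If the list is empty let $\ell^*=\ell_s$.
\item Let $\ell\ge\ell^*$ exceed the lengths of all the current tables. Extend each current table~$g$ by listing the single record $(s,A\rest\ell,(Z_q(g)(s))_{q\in Q})$ in all of its components.
\item Pad the tables with zeros to a common length $k_{s+1}$, and let $\ell_{s+1}=u^A(k_{s+1})$.
\end{enumerate}

To choose the move at stage~$s$ we compute provisional moves $\mu_{s+1},\mu_s,\dots,\mu_0$, in this order, together with their completions. The move $\mu_{s+1}$ is a pass. Suppose that $\mu_{a+1}$ and its completion have been computed. Let $b_a(s)$ exceed every number about which $A$ has so far been queried during this stage, and also the value of $\ell_{s+1}$ in that completion. Search for a move
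\[ (a,j,g)\quad\text{with}\quad |g|\le h(b_a(s)). \]
This is a finite search, computable in~$A$. If it succeeds let $\mu_a$ be the first move found, and otherwise let $\mu_a=\mu_{a+1}$. The position at stage $s+1$ is the completion of~$\mu_0$.

Let $G^j=\bigcup_s g_s^j$. Each $G^j$ satisfies the hypotheses of Lemma~\ref{lem:joins}. Every record listed after an application of step~(2) has $\alpha\succeq A\rest\ell^*$, and so no threat with $y$ low holds in any~$G^j$.

We isolate the features of the construction which will be needed for false oracles.

\begin{definition}
Let $B$ be a finite string over~$\Sigma$, or $B=A$. A \emph{$B$-run} is a finite sequence $(g^j_s)_{j<J}$, for $s_0\le s\le s_1$, of tuples of $B$-sound tables of length~$k_s$, such that $u^B(k_{s_1})$ is finite, each $g^j_{s+1}$ properly extends $g^j_s$, and for each \emph{block} $[k_s,k_{s+1})$:
\begin{enumerate}
\item[(R1)] every record $(n,\alpha,\xi)$ in the block which is listed in any of the tables has $\alpha\succeq B\rest u^B(k_s)$;
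\item[(R2)] for all but at most two indices~$j$, every record $(n,\alpha,\xi)$ in the block which is listed in table~$j$ has $\alpha\preceq B$ and $n<k_s$.
\end{enumerate}
The exceptions in (R2) are the \emph{special} indices of the block.
\end{definition}

Any finitely many consecutive positions of the construction form an $A$-run. Only the indices used in steps (1) and~(2) can be special.

\subsection{Accessible elements}

\begin{lemma}\label{lem:key}
For every requirement there is some $j\in K$ such that the threat $(x_j,y,\Gamma_j)$ does not hold in~$G^j$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:extend}, given Lemma~\ref{lem:key}]
Suppose that some threat $(x_j,y_j,\Gamma_j)$ holds in~$G^j$ for every $j<J$. No $y_j$ is low, so each is $\tau$-accessible. By the choice of~$J$, some $2|P|+1$ of the~$y_j$ coincide. This contradicts Lemma~\ref{lem:key}. So there is some~$G^j$ in which no threat holds, and Lemma~\ref{lem:joins} gives the required embedding.
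\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Suppose that all the threats of~$R_a$ hold. Then $R_a$ never acts. Each requirement acts at most once, so we may fix $s_0\ge a$ such that none of $R_0,\dots,R_a$ acts at a stage $s\ge s_0$. At such stages the searches for $R_0,\dots,R_a$ all fail, and $\mu_0=\mu_{a+1}$. We will find a stage $s\ge s_0$ at which the search for~$R_a$ succeeds.

\smallskip
\emph{A false run.}
Let $\Pi$ be the oracle procedure which starts from the true position at stage~$s_0$, and at each stage~$s$ computes only $\mu_{s+1},\dots,\mu_{a+1}$ and their completions, adopting the last of these. With oracle~$A$ it reproduces the construction, and its queries at stage~$s$ are smaller than $b_a(s)$.

Let $R(\s,n)$ say that $u^\s(n)$ is finite, and that finitely many stages of~$\Pi$ with oracle~$\s$ produce a $\s$-run whose last tables $g^j$, of length~$k$, have the following property:
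\begin{quote}
for each $j\in K$ there is a record $e_j\ge u^\s(n)$, full with respect to $g^j$ and~$\s$, such that on every input up to~$e_j$, $\Gamma_j(X_y(g^j,\s))$ halts within $k$ steps and agrees with $Z_{x_j}(g^j,\s)$.
\end{quote}
This relation is c.e.\ and is preserved by extending~$\s$. Since the threats hold, for each~$n$ it is true of all sufficiently long $\s\prec A$. Let $v$ certify~$R$.

Fix a path $1=p_0>\dots>p_\nu=\pi(y)$ within~$F_y$. As $y\ne1$ we have $\nu\ge1$. By Lemma~\ref{lem:nest} there is some $\s\in T$ which extends $A\rest\ell_{s_0}$, follows this path, and has $v^\s(n_\nu)<\infty$. Fix a $\s$-run witnessing $R(\s,n_\nu)$, and with it $k$, the tables~$g^j$ and the records~$e_j$.

Recall that $n_1=d_1(\s)$ is the first place where $\s$ differs from~$A$. Let $s\ge s_0$ be least such that $n_1<b_a(s)$; it exists because $b_a(s)>s$. Before stage~$s$, the procedure~$\Pi$ behaves in the same way on $\s$ and on~$A$. Also
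\[ k_s<\ell_s\le n_1<k. \]
Here $\ell_s\le n_1$ follows from the choice of~$\s$ if $s=s_0$, and from $\ell_s<b_a(s-1)$ otherwise. So the false run passes through the true position at stage~$s$, and $u^\s(k_s)=\ell_s$. By \eqref{eq:short},
\begin{equation}\label{eq:bound}
k\le|\s|<h(n_1)\le h(b_a(s)).
\end{equation}

\smallskip
\emph{Choosing a table.}
At most $|P|$ blocks of the false run contain one of the numbers $d_r(\s)$, $r\in P$. As $|K|=2|P|+1$, we can fix $j\in K$ which is special in none of them. Write $g=g^j$ and $x=x_j$. Let $n_0=0$ and $n_{\nu+1}=\infty$, and put
\[ p(n)=p_i\qquad\text{for }n_i\le n<n_{i+1}. \]
Then $p(n)\in F_y$, the function $n\mapsto p(n)$ is nonincreasing, and $n<d_{p(n)}(\s)$.

We claim that if $e=(n,\alpha,\xi)$ is listed in~$g$, $e\ge k_s$ and $r\in P$, then
\begin{equation}\label{eq:safe}
\alpha_r\prec A_r\quad\Longrightarrow\quad\alpha_r\preceq\s_r\ \text{ and }\ r\le p(n).
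\end{equation}
Let $[k',k'')$ be the block of the false run containing~$e$, and suppose that $\alpha_r\prec A_r$. By~(R1), $d_r(\s)\ge u^\s(k')>k'$. If $j$ is not special in this block then $\alpha\preceq\s$. If it is special, then $d_r(\s)$ is not in the block, so $d_r(\s)\ge k''>|\alpha|$. Either way $\alpha_r\preceq\s_r$.

Next suppose that $r\nle p(n)=p_i$, so that $i\ge1$ and $n_i\le n$. If $j$ is not special in the block then $n<k'$. If it is special, then $n_i=d_{p_{i-1}}(\s)$ is not in the block, while $n_i\le n<k''$. Either way $n_i<k'$. Since $\s$ follows the path,
\[ d_r(\s)<u^\s(n_i)\le u^\s(k')\le d_r(\s), \]
which is absurd. This proves \eqref{eq:safe}.

\smallskip
\emph{Repairing the table.}
Define a table $\hat g$ of length~$k$ by
\[
\hat g_q(n)=\begin{cases} g_q(n)&\text{if }q\le y\vee p(n),\\ 0&\text{otherwise.}\end{cases}
\]
It agrees with~$g$ below~$n_1$, and so extends the true table~$g_s^j$. By (R1) it is an $\ell_s$-extension of that table. For all $n<k$ and $r\in Q$,
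\begin{equation}\label{eq:agree}
r\le y\vee p(n)\quad\Longrightarrow\quad Z_r(\hat g,A)(n)=Z_r(g,\s)(n).
\end{equation}
For $r\in N$ this is the definition of~$\hat g$. For $r\in P$ it holds because $r\le\pi(y\vee p(n))=p(n)$ and $n<d_{p(n)}(\s)$.

We check that $\hat g$ is sound. Since $g_s^j$ is sound, it suffices to consider a record $e=(n,\alpha,\xi)$ listed in~$\hat g$ with $e\ge k_s$. If $\hat g_q(e)=1$, then $g_q(e)=1$ and $q\le y\vee p(e)\le y\vee p(n)$. Together with \eqref{eq:safe}, this shows that the support of~$e$ with respect to $\hat g$ and~$A$ lies below $y\vee p(n)$, and also below the support of~$e$ with respect to $g$ and~$\s$. So for every~$r$ below the former support, the $\s$-soundness of~$g$ and \eqref{eq:agree} give
\[ \xi_r=Z_r(g,\s)(n)=Z_r(\hat g,A)(n). \]

Finally we check that $\hat g$ refutes $(x,y,\Gamma_j)$. By \eqref{eq:agree}, $X_y(\hat g,A)=X_y(g,\s)$. Hence on inputs up to~$e_j$, the functional $\Gamma_j$ with oracle $X_y(\hat g,A)$ computes $Z_x(g,\s)$ within $k$ steps. If $x\in P$ then $x\nle p_\nu$, so $d_x(\s)<u^\s(n_\nu)\le e_j$, and the output at $d_x(\s)$ is wrong. If $x\in N$ then the output at~$e_j$ is~$1$, since $e_j$ is full. But $e_j>n_\nu$, so $y\vee p(e_j)=y$ and $\hat g_x(e_j)=0$.

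Thus $(a,j,\hat g)$ is a move at stage~$s$. By \eqref{eq:bound} the search for~$R_a$ succeeds at that stage, a contradiction.
\end{proof}

\section{An embedding with few extensions}\label{sec:block}

We now start with a chain system and construct an embedding. The construction elaborates the anti-cupping theorems of \cite{Co,SSt,DGLM}, and confirms followers as in the construction of a contiguous degree~\cite{LaS}. The notation fixed in Sections \ref{sec:approx} and~\ref{sec:extend} is no longer in force.

\begin{proposition}\label{prop:block}
Let $\tau$ be a chain system for~$P$.
\begin{enumerate}
\item There are a c.e.\ degree~$\cc$ and an embedding of~$P$ into $\Deg{\cc}$ such that, whenever it extends to $Q\supseteq P$, every $y\in Q$ is $\tau$-accessible.
\item There is an embedding of~$P$ into $\Deg{\zero'}$ such that, whenever it extends to $Q\supseteq P$, every $y\in Q$ with $\pi(y)\ne0$ is $\tau$-accessible.
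\end{enumerate}
\end{proposition}

\subsection{The construction}

We enumerate sets $B_t$ for $t\in P\setminus\{1\}$, and let
\[ C_p=\bigoplus\{B_t:p\nle t\},\qquad C=C_1. \]
Then $C_0$ is empty and $C_{p\vee p'}\equiv_{\mathrm T}C_p\oplus C_{p'}$. We say that $z$ \emph{enters}~$C_p$ if it enters some $B_t$ with $p\nle t$. We meet the requirements
\[ B_m\ne\Delta(C_m)\qquad\text{for $m\in M(P)$ and Turing functionals $\Delta$.} \]
They make $p\mapsto\deg_{\mathrm T}C_p$ an embedding. For if $p\nle p'$ then there is some $m\in M(P)$ with $p'\le m$ and $p\nle m$, and then $B_m\leT C_p$ while $C_{p'}\leT C_m$.

Let $\langle\Theta_e\rangle$ list the Turing functionals. We use the tree $\{\infty,\mathrm{fin}\}^{<\w}$, with $\infty$ to the left of~$\mathrm{fin}$. A node is \emph{stronger} than its proper extensions and the nodes to its right. Initialising a node cancels its followers and restarts it. A computation at stage~$s$ uses the sets as they are at the beginning of the stage, runs for at most $s$ steps, and asks only about numbers below~$s$.

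At stage~$s$ we begin by visiting the root. Suppose that we visit a node~$\alpha$ of length~$e$. Let the $e$th requirement be $B_m\ne\Delta(C_m)$, and list $\tau_m$ as $t_1>\dots>t_k=m$.
\begin{enumerate}
\item If $\alpha$ has fewer than $k$ followers, it appoints $s$ as its next follower and ends the stage.
\item If $\alpha$ has followers $z_1<\dots<z_k$, has not acted since it was last initialised, and $\Delta(C_m)(z_k)[s]$ halts with value~$0$, then $\alpha$ \emph{acts}. It enumerates $z_i$ into $B_{t_i}$ for every~$i$, and ends the stage.
\item Otherwise let $s^-$ be the last stage at which $\alpha^\frown\infty$ was visited, or $0$ if there is none. If $\Theta_e(C)(z)[s]$ halts for all $z\le s^-$, visit $\alpha^\frown\infty$. If not, visit $\alpha^\frown\mathrm{fin}$.
\end{enumerate}
When a node ends the stage, all weaker nodes are initialised. Every stage ends, since a node which is visited for the first time appoints a follower.

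\subsection{Verification}

By induction there is an infinite true path of leftmost nodes visited infinitely often. Each node on it is initialised only finitely often, and ends only finitely many stages.

Consider such a node after its last initialisation. It appoints all of its followers. If it never acts, then $z_k\notin B_m$ and $\Delta(C_m)(z_k)$ does not halt with value~$0$. If it acts, then $z_k\in B_m$ and the computation $\Delta(C_m)(z_k)=0$ is preserved. Indeed stronger nodes do not act again, weaker nodes are initialised, and no $B_{t_i}$ is a part of~$C_m$. So all the requirements are met.

\begin{lemma}\label{lem:anticup}
Let $p\in P$ and $X\leT C$. Suppose that for every $m\in M(P)$ with $p\nle m$ we have $B_t\leT X\oplus C_{p\wedge t}$, where $t=\tau_m(p)$. Then $C_p\leT X$.
\end{lemma}

\begin{proof}
Let $X=\Psi(C)$, and for each such $m$ and~$t$ let $B_t=\Phi_m(X\oplus C_{p\wedge t})$. Let $\Theta_e$ be the functional which on input~$z$ runs all the computations $\Phi_m(z)$, answering questions about~$X$ by means of~$\Psi$, and halts if each gives the corresponding value $B_t(z)$. Then $\Theta_e(C)$ is total. So if $\alpha$ is the node of length~$e$ on the true path, then $\gamma=\alpha^\frown\infty$ is on the true path too. Fix $s_0$ after which no node stronger than~$\gamma$ ends a stage.

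Given~$n$, use $X$ to find a stage $s>\max\{s_0,n\}$ at which $\gamma$ is visited and $\Theta_e(C)(z)[s]$ halts for all $z\le n$, with all the answers supplied by~$\Psi$ in these computations agreeing with~$X$. Such a stage exists. It suffices to show that no number $z\le n$ enters~$C_p$ at stage~$s$ or later.

Suppose otherwise. Let $z$ be the least such number, enumerated by a node~$\beta$ at a stage $s'\ge s$. It was appointed at stage $z<s$, and $\beta$ is not initialised between stages $z$ and~$s'$. Nodes to the right of~$\gamma$ are initialised at stage~$s$, so the choice of~$s_0$ gives $\beta\succeq\gamma$. Let $m$ be the element of $M(P)$ in the requirement of~$\beta$. All the followers of~$\beta$ are enumerated together, with smaller followers going to larger elements of~$\tau_m$. By the minimality of~$z$, therefore, $p\nle m$ and $z$ enters $B_t$ for $t=\tau_m(p)$.

The node~$\gamma$ is visited at stage~$z$. Let $z'\le s$ be the next stage at which it is visited. Then $\Theta_e(C)(z)[z']$ halts. We make two observations.
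\begin{itemize}
\item No number strictly between $z$ and~$z'$ is enumerated at stage~$z'$ or later. Such a number was appointed by a node which does not extend~$\gamma$ and is not stronger than~$\beta$. That node lies to the right of~$\gamma$, and is initialised at stage~$z'$.
\item No number at most~$z$ is enumerated at a stage in $[z',s')$. Nodes weaker than~$\beta$ were initialised at stage~$z$, and an action of a stronger node would initialise~$\beta$.
\end{itemize}
It follows that the computation $\Theta_e(C)(z)[s]$ is the one seen at stage~$z'$, and so asks only about numbers below~$z'$. It includes a computation $\Phi_m(z)=0$, whose information about~$X$ is correct by the choice of~$s$.

By the first observation and the minimality of~$z$, the only number below~$z'$ to enter~$C_p$ from stage~$s$ onwards is $z$ itself. It enters only~$B_t$, which is not a part of~$C_{p\wedge t}$. Every part of $C_{p\wedge t}$ is a part of~$C_p$, so the information about $C_{p\wedge t}$ is correct as well. Hence $\Phi_m(X\oplus C_{p\wedge t})(z)=0$, although $z\in B_t$. This is a contradiction.
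\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:block}]
The construction and its verification relativise, uniformly, to any oracle~$D$. For (1) take $D=\emptyset$. For (2) use pseudo-jump inversion to choose $D$ with $D\oplus C^D\equiv_{\mathrm T}\emptyset'$. In both cases define
\[ f(0)=\zero,\qquad f(p)=\deg_{\mathrm T}(D\oplus C_p^D)\quad\text{for }p\ne0. \]
This is an embedding of~$P$ into $\Deg{f(1)}$. Suppose that it extends to~$Q$. Let $y\in Q$, with $\pi(y)\ne0$ in case~(2), and let $X$ be a set in the degree assigned to~$y$. Then $D\leT X\leT D\oplus C^D$.

Suppose that $p\in F_y\setminus\{\pi(y)\}$ witnesses that $y$ is not $\tau$-accessible. Let $m\in M(P)$ with $p\nle m$, and put $t=\tau_m(p)$ and $r=\pi(y\vee(p\wedge t))$. Since $p\wedge t\notin F_y$ and $p\in F_y$, we have $p\wedge t<r\le p$. So $r\nle t$, and
\[ B_t^D\leT C_r^D\leT X\oplus C^D_{p\wedge t}. \]
Lemma~\ref{lem:anticup}, relative to~$D$, now gives $D\oplus C_p^D\leT X$. Thus $p\le y$, which contradicts $p>\pi(y)$.
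\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:several}]
Assume (2), and let $f$ be an embedding of~$P$ into $\Deg{\zero'}$. Let $\tau$ be given by Lemma~\ref{lem:chains}, and choose $Q_i$ as in~(2). Every $y\in Q_i$ with $\pi(y)=0$ is low, so Proposition~\ref{prop:extend} extends $f$ to~$Q_i$. If (2) fails for some~$\tau$, then the embedding of Proposition~\ref{prop:block}(2) extends to no~$Q_i$. The version for all c.e.\ degrees follows in the same way from Propositions \ref{prop:extend} and~\ref{prop:block}(1).
\end{proof}

It remains to exclude extensions which are not end extensions.

\begin{lemma}\label{lem:end}
If $Q\supseteq P$ is not an end extension of~$P$, then some embedding of~$P$ into $\Deg{\zero'}$ does not extend to~$Q$.
\end{lemma}

\begin{proof}
Let $x\in Q\setminus P$ lie below $a\in P\setminus\{1\}$, and let $L=\{p\in P:p\le a\}$. Apply the initial segments theorem below a nonzero low c.e.\ degree. We obtain a low degree~$\mathbf a$ and an isomorphism from $L$ onto $\Deg{\mathbf a}$. By sending $1$ to~$\zero'$ we extend it to an embedding of the usl $L\cup\{1\}$ into $\Deg{\zero'}$.

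Now $P$ is an end extension of $L\cup\{1\}$. With respect to this pair, every element of $P\setminus\{1\}$ is low, and $1$ is vacuously accessible. By Proposition~\ref{prop:extend} the embedding extends to~$P$. The resulting embedding has every degree below~$\mathbf a$ in its range, and so leaves no possible image for~$x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:end}, in both parts it is necessary that $Q$ be an end extension of~$P$. For end extensions, apply Theorem~\ref{thm:several} with $k=1$, and then Lemma~\ref{lem:algebra}, with $U=\{y\in Q:\pi(y)\ne0\}$ for part~(1) and $U=Q$ for part~(2).
\end{proof}

\end{document}
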